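\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Ber}{\mathsf{Ber}}
\newcommand{\Fop}{\operatorname{F}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{heuristic}[thm]{Heuristic}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Detection-Recovery Gaps from One Gaussian Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the low-degree heuristic for an auxiliary testing problem, Li \cite{Li26b} obtained computational lower bounds for weak recovery in six models: planted submatrix, planted dense subgraph, the stochastic block model and its multi-layer version, multi-frequency angular synchronization, and orthogonal group synchronization. The proofs use separate estimates of the low-degree advantage, based on subgraph enumeration or Lindeberg interpolation, and a semidefinite program that regularizes the estimator.

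We give one short proof of all six theorems under the same heuristic. In each model the overlap of two independent signals is the squared norm of a sum of i.i.d.\ vectors. A Gaussian integral restricted to a ball then bounds the advantage in terms of the first two moments and the size of a single summand. The semidefinite program is replaced by deleting the large entries of the estimator.

The shorter proof also gives stronger statements. For example, weak recovery below the Kesten--Stigum threshold requires time $\exp(\Omega(n/q^2))$ for $q\ll n^{1/4}$ communities, and angular synchronization below the spectral threshold requires time $\exp(\Omega(n/L))$ for $L\ll\sqrt n$ frequencies.
\end{abstract}

\tableofcontents

\section{Introduction}

In many planted models, efficient algorithms can tell that a signal is present well before they can estimate it. Hardness of recovery then cannot be inferred from hardness of detection. We study this situation in three pairs of models, defined precisely in Section~\ref{sec:main}.
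\begin{itemize}
\item {\bf Planted submatrix and planted dense subgraph.} A random set of about $\rho n$ indices raises the mean of a principal block in a Gaussian matrix, or the edge density in a random graph.
\item {\bf Single-layer and multi-layer stochastic block models.} The $n$ vertices belong to $q$ hidden communities. We see one graph, or $L$ graphs whose community labels are correlated.
\item {\bf Angular and orthogonal group synchronization.} Each index carries a hidden phase or a hidden $d\times d$ orthogonal matrix. We see all pairwise comparisons in Gaussian noise, at $L$ frequencies in the angular case.
\end{itemize}

One approach to such problems is to bound the error of every low-degree polynomial estimator \cite{SW22,SW25,CMSW25}. Another, developed in \cite{DHSS25,Li25,Li26a,Li26b}, turns a recovery algorithm into a test whose false alarms are extremely rare. Under the low-degree heuristic, such a test cannot exist if the low-degree advantage is only moderately large. The main results of \cite{Li26b} carry out this plan for the six models above, and most of the work there goes into model-by-model estimates. We show that these estimates can be replaced by a single elementary one.

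\subsection{Our contributions}

\subsubsection{Example: planted submatrix}
Here $\bm Y=\lambda\theta\theta^\top+\bm W$, where $\theta$ has i.i.d.\ $\Ber(\rho)$ entries and $\bm W$ is a symmetric Gaussian matrix.

\begin{thm}[Special case of Theorem~\ref{thm-submatrix}]\label{thm-example}
Let $\lambda=n^{-a}$ and $\rho=n^{-b}$, where $0<b<\frac12$ and $2a+2b>1$. Under Heuristic~\ref{heuristic}, weak recovery of $\theta\theta^\top$ requires time $\exp(\Omega(n^{2a}))$.
\end{thm}

The bound in \cite[Theorem~1.2]{Li26b} is $\exp(n^{2a-o(1)})$. Our proof uses the prior essentially through one scalar variable, $\xi=\lambda\sqrt n\,\theta_1\theta_1'$, where $\theta'$ is an independent copy of $\theta$. Its second moment $\lambda^2\rho^2n$ locates the threshold. Its largest value $B=\lambda\sqrt n$ determines the exponent $n/B^2=\lambda^{-2}$ of the running time.

\subsubsection{Other models}
For the other models $\xi$ is a vector, and the same reading applies. Table~\ref{table} lists the outcome. Each row contains the corresponding theorem of \cite{Li26b}, namely Theorems 2.6, 2.8, 2.10, 2.13, 2.16 and 2.18 there.

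\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|l|}
\hline
 & \multicolumn{2}{c|}{\cite{Li26b}} & \multicolumn{2}{c|}{This paper}\\
Model & Range & $\log(\text{time})$ & Range & $\log(\text{time})$\\
\hline
Submatrix, dense subgraph & $\lambda^2\rho^2n\ll(\log n)^{-2}$ & $\lambda^{-2}(\log n)^{-4}$ & $\lambda^2\rho^2n\ll1$ & $\lambda^{-2}$\\
Block model & $q\le n^{1/8-\Omega(1)}$ & $nq^{-6}(\log n)^{-3}$ & $q\ll n^{1/4}$ & $n/q^2$\\
Angular synchronization & $L=n^{o(1)}$ & $n^{\Omega(1)}$ & $L\ll n^{1/2}$ & $n/L$\\
Orthogonal synchronization & $d=n^{o(1)}$ & $n^{\Omega(1)}$ & $d\ll n^{1/4}$ & $n/d^2$\\
Multi-layer block model & $q,L=n^{o(1)}$ & $n^{\Omega(1)}$ & $Lq^2\ll n^{1/2}$ & $n/(Lq^2)$\\
\hline
\end{tabular}
\caption{Conditional lower bounds for weak recovery, up to constant factors in $\log(\text{time})$. The remaining hypotheses are stated in Section~\ref{sec:main}.}\label{table}
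\end{table}

\subsection{Proof techniques}

\subsubsection{Overview of the proof strategy}
We keep the three-step plan of \cite{Li26a,Li26b} and carry it out once, for a general model.
\begin{enumerate}
\item[(1)] \underline{From recovery to a test.} We run the algorithm on one part of the data and check its output against the rest. Entries of the output that are too large for a Chernoff bound are set to zero. This loses little correlation, because the signal has bounded entries (Lemma~\ref{lem-test}).
\item[(2)] \underline{Bounding the advantage.} The squared advantage is at most the mean of a truncated exponential of $\|S\|^2/2$, where $S$ is a normalized i.i.d.\ sum. We use the identity $e^{\|S\|^2/2}=\Eb_g e^{\langle g,S\rangle}$ for a standard Gaussian vector $g$. Once the exponential is truncated, $g$ can be confined to a ball at the cost of a factor $2$. On that ball, a second-order expansion controls the Laplace transform of $S$ (Lemma~\ref{lem-gaussian}).
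\item[(3)] \underline{Algorithmic contiguity.} Under the heuristic, the test of Step~(1) is incompatible with the bound of Step~(2) (Proposition~\ref{prop-contiguity}).
\end{enumerate}

\subsubsection{Low-degree advantage and low-degree heuristic}
For probability measures $\Pb,\Qb$ on $\mathbb R^N$, let
\[
\Adv_{\le k}(\Pb;\Qb)=\sup_{\deg f\le k}\frac{\Eb_\Pb[f]}{\sqrt{\Eb_\Qb[f^2]}}\,.
\]
Our null laws $\Qb$ are products of Gaussian or Bernoulli laws. They have orthonormal polynomial bases $(f_\alpha)$ with $f_0=1$, in which the elements with $|\alpha|\le k$ span the polynomials of degree at most $k$. By Cauchy--Schwarz,
\begin{equation}\label{eq-parseval}
\Adv_{\le k}(\Pb;\Qb)^2=\sum_{|\alpha|\le k}\Eb_\Pb[f_\alpha]^2\,.
\end{equation}
A test achieves \emph{weak detection} if its two error probabilities sum to at most $1-\Omega(1)$.

\begin{defn}[Hidden sample problem \cite{Li25}]\label{def-hidden}
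Given $(\Pb,\Qb)$ and $M\in\mathbb N$, put $\overline\Qb=\Qb^{\otimes M}$. Let $\overline\Pb$ be the law of $M$ samples of which one, in a uniformly random position, is drawn from $\Pb$, while the others are drawn independently from $\Qb$.
\end{defn}

\begin{heuristic}\label{heuristic}
Let $M=M_n$ and $k=k_n$. If $\Adv_{\le k}(\overline\Pb;\overline\Qb)=1+o(1)$, then for some constant $C$ no algorithm with running time $e^{k/C}$ achieves weak detection between $\overline\Pb$ and $\overline\Qb$.
\end{heuristic}

This is the form of Hopkins' conjecture \cite{Hop18} assumed in \cite[Heuristic~1.4(2) and Definition~1.8]{Li26b}, where the time bound is written as $N^{k/(C\log N)}$. Like that paper, we assume it for the six families of models, and we apply it at parameters with a stronger signal than in the recovery problem. It is our only unproved input.

\subsubsection{Algorithmic contiguity from low-degree heuristic}
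The next statement and its proof are due to Li \cite{Li25,Li26a,Li26b}. We include the proof for completeness.

\begin{proposition}\label{prop-contiguity}
Assume Heuristic~\ref{heuristic} for $(\Pb,\Qb)$. Suppose that $\Adv_{\le k}(\Pb;\Qb)^2\le e^{O(\chi)}$, where $1\le\chi\ll\min\{K,k\}$. Then no test with running time $e^{o(k)}$ accepts with probability $\Omega(1)$ under $\Pb$ and with probability at most $e^{-\Omega(K)}$ under $\Qb$.
\end{proposition}

\begin{proof}
Choose $M$ with $\chi\ll\log M\ll\min\{K,k\}$. The products $\prod_{j\le M}f_{\alpha_j}(\bm Y_j)$ form an orthonormal basis for $\overline\Qb$. Under $\overline\Pb$, a product with two or more nonconstant factors has mean zero. A product whose only nonconstant factor is $f_\alpha$ has mean $\Eb_\Pb[f_\alpha]/M$. Hence \eqref{eq-parseval} gives
\[
\Adv_{\le k}(\overline\Pb;\overline\Qb)^2=1+\frac{\Adv_{\le k}(\Pb;\Qb)^2-1}{M}=1+o(1)\,.
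\]
Given a test as in the statement, apply it to all $M$ samples and accept if it accepts at least once. This takes time $e^{o(k)}$. It accepts with probability $\Omega(1)$ under $\overline\Pb$ and at most $Me^{-\Omega(K)}=o(1)$ under $\overline\Qb$, contrary to the heuristic.
\end{proof}

\subsection{Further discussions}

\subsubsection{Comparison with earlier arguments}
Cross-validation was brought to this setting in \cite{DHSS25}, and our Gaussian splitting is the one in \cite{Li26b}. For graphs, both papers regularize the estimator with the correlation-preserving projection of \cite{HS17}, which we do not need.

The expression of the Gaussian advantage through the overlap is from \cite{KWB22}. The observation that it also bounds the advantage of a binary model is from \cite{BBK+21,Kun21}; see \cite{GHL26} for a related comparison of moments in the multi-layer model. The closest predecessor of Lemma~\ref{lem-gaussian} is the analysis in \cite[Section~6]{BBK+21}, which derives tail bounds on the overlap from a local subgaussian estimate. Further bounds for a fixed number of labels or frequencies appear in \cite{KBK24,Kun24}, and \cite{DHSS25} extracts from \cite{BBK+21} a bound for the block model with $q=n^{o(1)}$.

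We use the same kind of local subgaussian estimate, but we insert it directly into the classical Hubbard--Stratonovich identity \cite{Hub59}, restricted to a ball. This avoids tail bounds, keeps the dependence on the dimension explicit, and permits a nonzero mean. It replaces the two Lindeberg interpolations and the two subgraph enumerations of \cite{Li26b}.

\subsubsection{On the conditional nature of the results}
General forms of the low-degree conjecture are false \cite{BHJK25,Mao26}, and we offer no new evidence for Heuristic~\ref{heuristic}. Our theorems should be read in the same conditional sense as those of \cite{Li26b}. They do not subsume the unconditional bounds for polynomial estimators, which identify the sharp constant for planted submatrix \cite{SW25} and reach $q\ll\sqrt n$ for the block model \cite{CMSW25}.

\subsection{Notation}
Limits are taken as $n\to\infty$, and $a\ll b$ means $a=o(b)$. We write $\exp_{\le k}(x)=\sum_{j=0}^k x^j/j!$, and $\mathbb I$ for an identity matrix. For a multi-index $\alpha$ we write $h^\alpha=\prod_e h_e^{\alpha_e}$ and $\alpha!=\prod_e\alpha_e!$.

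Algorithms may be randomized and know the model parameters. Real arithmetic and Gaussian sampling have unit cost. A task \emph{requires time $\exp(\Omega(D))$} if no algorithm solves it in time $e^{o(D)}$. All arguments apply equally along subsequences of $n$.

\section{Main results}\label{sec:main}

\subsection{Additive Gaussian model and binary observation model}

\begin{defn}\label{def-model}
Let $\Theta\in\mathbb R^N$ be a random signal with a known law.
\begin{itemize}
\item In the \emph{Gaussian model} we observe $\bm Y=\Theta+\bm W$, with independent noise $\bm W\sim\mathcal N(0,\mathbb I)$. The \emph{normalized signal} is $h=\Theta$.
\item In the \emph{binary model} we are given numbers $p_e>0$ and observe $\bm Y_e\sim\Ber(p_e+\Theta_e)$, independently given $\Theta$. We require all $p_e$ and $p_e+\Theta_e$ to be bounded by a deterministic sequence that tends to $0$. The normalized signal is $h_e=\Theta_e/\sqrt{p_e}$.
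\end{itemize}
We write $\Pb$ for this model, and $\Qb$ for the model with $\Theta=0$.
\end{defn}

We regard matrix observations as vectors in the following way.
\begin{itemize}
\item A graph has coordinates $\bm Y_{ij}$ for $i<j$.
\item GOE noise is symmetric, with variance $1$ off the diagonal and $2$ on it. We use the coordinates $\bm Y_{ij}$ for $i<j$ and $\bm Y_{ii}/\sqrt2$. The inner product of two signals is then $\frac12\tr(\Theta\Theta')$.
\item GUE noise is Hermitian, with $\Eb|\bm W_{ij}|^2=1$ for all $i,j$. We use the coordinates $\sqrt2\operatorname{Re}\bm Y_{ij}$ and $\sqrt2\operatorname{Im}\bm Y_{ij}$ for $i<j$, and $\bm Y_{ii}$. The inner product is then $\tr(\Theta\Theta')$.
\end{itemize}
The \emph{target} is a set $I$ of coordinates. It consists of one layer or one frequency if there are several, and of all coordinates otherwise. The estimator always sees the whole observation.

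\begin{defn}\label{def-recovery}
An estimator $\mathcal X=\mathcal X(\bm Y)\in\mathbb R^I$ achieves \emph{weak recovery} if, for some constant $c>0$ and all large $n$,
\begin{equation}\label{eq-recovery}
\Pb\big(\langle\mathcal X,\Theta_I\rangle\ge c\|\mathcal X\|\|\Theta_I\|>0\big)\ge c\,.
\end{equation}
\end{defn}

\begin{remark}\label{rmk-recovery}
In \cite{Li26b}, the Frobenius correlation between $\mathcal X$ and the target matrix $\Theta$ is required to have expectation at least a constant $c_0>0$. This implies \eqref{eq-recovery}. Indeed, the correlation is then at least $c_0/2$ with probability at least $c_0/2$, and passing to the Hermitian part of $\mathcal X$ preserves this. For graphs we must also delete the diagonal. This costs only $o(1)$ provided that $\|\operatorname{diag}\Theta\|_{\Fop}\ll\|\Theta\|_{\Fop}$ with probability $1-o(1)$, which we check in Sections~\ref{sec:submatrix} and~\ref{sec:sbm}.
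\end{remark}

Fix a constant $\delta\in(0,1)$ and put $\varepsilon=\delta/2$. The \emph{amplified pair} $(\Pb^+,\Qb^+)$ is obtained by replacing $\Theta$ with $\Theta/\sqrt{1-\varepsilon}$ in the Gaussian model, and $(p,\Theta)$ with $(p,\Theta)/(1-\varepsilon)$ in the binary model. Each of the six families is closed under this operation. All our results follow from the next theorem.

\begin{thm}\label{thm-general}
Assume Heuristic~\ref{heuristic} for $(\Pb^+,\Qb^+)$, and suppose that the following conditions hold.
\begin{enumerate}
\item[(A1)] Possibly after appending further random coordinates to $h$, two independent copies $h,h'$ satisfy
\[
\langle h,h'\rangle=\frac1{2n}\Big\|\sum_{i=1}^n\xi_i\Big\|^2,
\]
where the $\xi_i\in\mathbb R^m$ are i.i.d.\ with $\Eb\xi_1=\mu$, $\Eb[\xi_1\xi_1^\top]\preceq(1-\delta)\mathbb I$ and $\|\xi_1\|\le B$.
\item[(A2)] With probability $1-o(1)$ we have $\|\Theta_I\|^2\ge Kv$. In the Gaussian model, $v=1$ and we require $\|\Theta_I\|_\infty\le1$ always. In the binary model, $v$ is a deterministic upper bound on $p_e$ and $p_e+\Theta_e$ for all $e\in I$.
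\item[(A3)] We have $m+n\|\mu\|^2\ll\min\{K,D\}$ and $\log N\ll D$. Moreover, for each $n$, either $D\le n/B^2$ or $B^2\le1-\delta$.
\end{enumerate}
Then weak recovery requires time $\exp(\Omega(D))$.
\end{thm}

Note that $\|\Theta_I\|_\infty\le v$ in both models. We will often use the fact that (A3) holds with $D=n/m$ whenever
\begin{equation}\label{eq-centered}
\mu=0,\qquad B^2\le m\ll\sqrt n,\qquad K=\Omega(n),\qquad N\le n^{O(1)}\,.
\end{equation}
In the rest of this section, Heuristic~\ref{heuristic} is assumed for the family under discussion, and $\delta\in(0,1)$ is any constant.

\subsection{Planted submatrix and planted dense subgraph}

\begin{defn}
Let $\theta\in\{0,1\}^n$ have i.i.d.\ $\Ber(\rho)$ entries. In the \emph{planted submatrix model}, $\bm Y=\lambda\theta\theta^\top+\bm W$ with $\lambda>0$ and GOE noise. The \emph{planted dense subgraph model} is the binary model with $p_{ij}=p_0$ and $\Theta=(p_1-p_0)\theta\theta^\top$. For this model we put $\lambda=(p_1-p_0)/\sqrt{p_0(1-p_0)}$.
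\end{defn}

\begin{thm}\label{thm-submatrix}
Suppose that $\sqrt{(\log n)/n}\le\rho\ll1$ and $\lambda^2\rho^2n\ll1$. For planted dense subgraph, suppose also that $1/n\le p_0<p_1\ll1$. Then in both models weak recovery requires time $\exp(\Omega(\lambda^{-2}))$.
\end{thm}

\subsection{Stochastic block models}

\begin{defn}
Let $q\ge2$, $\rho\in[0,1]$, and let $d_\ell>0$ and $\lambda_\ell\in(0,1)$ for $\ell\le L$. Draw $\sigma\in[q]^n$ uniformly. Independently over $i$ and $\ell$, let $\sigma_\ell(i)$ equal $\sigma(i)$ with probability $\rho$, and a fresh uniform label otherwise. The \emph{multi-layer stochastic block model} is the binary model consisting of $L$ graphs with
\[
p_{\ell,ij}=\frac{d_\ell}{n},\qquad \Theta_{\ell,ij}=\frac{\lambda_\ell d_\ell}{n}\big(q\mathbf 1_{\sigma_\ell(i)=\sigma_\ell(j)}-1\big)\,.
\]
The \emph{stochastic block model} with parameters $(d,\lambda)$ is the case $L=1$, $\rho=1$.
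\end{defn}

We work in the sparse regime $\max_\ell d_\ell=o(n)$, as does \cite{Li26b}. Put $\Delta_\ell=d_\ell\lambda_\ell^2$ and
\[
F=\max\Big\{\max_\ell\Delta_\ell,\ \sum_{\ell=1}^L\frac{\rho^4\Delta_\ell}{1-(1-\rho^4)\Delta_\ell}\Big\}\,.
\]
The condition $F=1$ is the generalized Kesten--Stigum threshold; see \cite{GHL26}. For a single layer, $F=d\lambda^2$.

\begin{thm}\label{thm-sbm}
If $F\le1-\delta$ and $Lq^2\ll\sqrt n$, then weak recovery of any given layer requires time $\exp(\Omega(n/(Lq^2)))$. In particular, in the stochastic block model with $d\lambda^2\le1-\delta$ and $q\ll n^{1/4}$, weak recovery requires time $\exp(\Omega(n/q^2))$.
\end{thm}

\subsection{Multi-frequency angular synchronization}

\begin{defn}
Let $\bm x\in\mathbb C^n$ have i.i.d.\ entries uniform on the unit circle, and let $\bm x^{(\ell)}$ be its entrywise $\ell$-th power. For $\ell\le L$ we observe $\bm Y_\ell=\frac\lambda{\sqrt n}\bm x^{(\ell)}(\bm x^{(\ell)})^*+\bm W_\ell$, where the $\bm W_\ell$ are independent GUE matrices.
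\end{defn}

\begin{thm}\label{thm-angular}
If $0<\lambda\le1-\delta$ and $L\ll\sqrt n$, then weak recovery at any given frequency requires time $\exp(\Omega(n/L))$.
\end{thm}

\subsection{Orthogonal group synchronization}

\begin{defn}
Let $\bm O_1,\ldots,\bm O_n$ be independent Haar-distributed elements of $\mathsf O(d)$, and put $\bm U=(\bm O_1,\ldots,\bm O_n)\in\mathbb R^{d\times nd}$. We observe $\bm Y=\frac\lambda{\sqrt n}\bm U^\top\bm U+\bm W$, where $\bm W$ is an $nd\times nd$ GOE matrix.\footnote{The noise is described in more than one way in \cite{Li26b}. We follow the convention of the proof, in Section~7 there.}
\end{defn}

\begin{thm}\label{thm-orthogonal}
If $0<\lambda^2\le(1-\delta)d$ and $d\ll n^{1/4}$, then weak recovery requires time $\exp(\Omega(n/d^2))$.
\end{thm}

This includes the range $\lambda<1-\delta$ of \cite{Li26b}. The nonzero eigenvalues of the signal equal $\lambda\sqrt n$, so in this normalization the spectral threshold is $\lambda=\sqrt d$.

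\section{The general lower bound}

In this section we prove Theorem~\ref{thm-general}. Throughout, $\Theta$ denotes the signal before amplification, and we set $\Theta=0$ under $\Qb^+$.

\subsection{Reducing to an imbalanced detection problem}

We first split an amplified observation into an input $\bm A$ for the recovery algorithm and a residual $\bm R$ for validation.

\begin{lemma}\label{lem-split}
There are a constant $b\in(0,1]$ and a randomized linear-time map $\bm Y\mapsto(\bm A,\bm R)$ such that, under $\Pb^+$, the pair $(\Theta,\bm A)$ has the law of $(\Theta,\bm Y)$ under $\Pb$. Moreover, put $r=\Eb[\bm R_I\mid\Theta,\bm A]$. Under both $\Pb^+$ and $\Qb^+$, the following hold for large $n$.
\begin{enumerate}
\item[(1)] Given $(\Theta,\bm A)$, the variables $\bm R_e$, $e\in I$, are independent, and $\Eb[e^{t(\bm R_e-r_e)}\mid\Theta,\bm A]\le e^{2vt^2}$ for $|t|\le1$.
\item[(2)] We have $\Eb[\|r-b\Theta_I\|^2\mid\Theta]\le o(1)\|\Theta_I\|^2$, uniformly in $\Theta$. In particular, $r=0$ under $\Qb^+$.
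\end{enumerate}
\end{lemma}

\begin{proof}
In the Gaussian model, draw $\bm Z\sim\mathcal N(0,\mathbb I)$ and put
\[
\bm A=\sqrt{1-\varepsilon}\,\bm Y+\sqrt\varepsilon\,\bm Z,\qquad \bm R=\sqrt\varepsilon\,\bm Y-\sqrt{1-\varepsilon}\,\bm Z,\qquad b=\sqrt{\varepsilon/(1-\varepsilon)}\,.
\]
Given $\Theta$, the vectors $\bm A-\Theta$ and $\bm R-b\Theta$ are independent and standard Gaussian. All claims follow.

In the binary model, draw i.i.d.\ variables $H_e\sim\Ber(\varepsilon)$ and put
\[
\bm A_e=(1-H_e)\bm Y_e,\qquad \bm R_e=H_e\Big(\bm Y_e-\frac{p_e}{1-\varepsilon}\Big),\qquad b=\frac{\varepsilon}{1-\varepsilon}\,.
\]
Write $\pi_e=p_e+\Theta_e=o(1)$. Given $\Theta$, the pairs $(\bm A_e,\bm R_e)$ are independent and $\bm A_e\sim\Ber(\pi_e)$. For $e\in I$ we also have
\[
\Eb[\bm R_e\mid\Theta]=b\Theta_e,\qquad \Eb[\bm R_e^2\mid\Theta]\le b\Big(\pi_e+\frac{p_e^2}{1-\varepsilon}\Big)\le(1+o(1))v\,.
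\]
Since $\bm R_e=0$ whenever $\bm A_e=1$, it follows that
\[
r_e=b\Theta_e\,\frac{1-\bm A_e}{1-\pi_e},\qquad \Eb[\bm R_e^2\mid\Theta,\bm A]\le\frac{(1+o(1))v}{1-\pi_e}\le2v\,.
\]
The first formula gives $\Eb[(r_e-b\Theta_e)^2\mid\Theta]=b^2\Theta_e^2\pi_e/(1-\pi_e)$, which proves (2). The second proves (1), because $|\bm R_e-r_e|\le1$ and $e^x\le1+x+x^2$ for $|x|\le1$.
\end{proof}

\begin{lemma}\label{lem-test}
Assume (A2) with $K\to\infty$. If weak recovery is possible in time $T$, then some test with running time $O(T+N)$ accepts with probability $\Omega(1)$ under $\Pb^+$ and with probability at most $e^{-\Omega(K)}$ under $\Qb^+$.
\end{lemma}

\begin{proof}
Let $c$ be as in \eqref{eq-recovery}, and put
\[
s=\sqrt{Kv},\qquad \tau=\frac{2v}{cs},\qquad u=\frac{bcs}{8}\,.
\]
Run the algorithm on $\bm A$ for time $T$ and rescale its output to a unit vector $\mathcal X$. If it returns no nonzero vector, put $\mathcal X=0$. Define $\widetilde{\mathcal X}_e=\mathcal X_e\mathbf 1_{|\mathcal X_e|\le\tau}$. The test accepts if $\langle\widetilde{\mathcal X},\bm R_I\rangle\ge u$.

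Condition on $\Theta$, on $\bm A$ and on the coins of the algorithm. For $t=u/(4v)$ we have $|t\widetilde{\mathcal X}_e|\le t\tau\le1$. Since $\|\widetilde{\mathcal X}\|\le1$, Lemma~\ref{lem-split}(1) and Markov's inequality give
\begin{equation}\label{eq-chernoff}
\Pr\big(|\langle\widetilde{\mathcal X},\bm R_I-r\rangle|\ge u\big)\le2e^{-tu+2vt^2}=2e^{-u^2/(8v)}=e^{-\Omega(K)}\,.
\end{equation}
Under $\Qb^+$ we have $r=0$, so this bounds the probability of acceptance.

Under $\Pb^+$, by \eqref{eq-recovery}, (A2) and Lemma~\ref{lem-split}(2), with probability at least $c-o(1)$ we have
\[
\langle\mathcal X,\Theta_I\rangle\ge c\|\Theta_I\|,\qquad \|\Theta_I\|\ge s,\qquad \|r-b\Theta_I\|\le\tfrac{bc}4\|\Theta_I\|\,.
\]
The deleted entries contribute little, since
\[
|\langle\mathcal X-\widetilde{\mathcal X},\Theta_I\rangle|\le v\sum_{e:\,|\mathcal X_e|>\tau}|\mathcal X_e|\le\frac v\tau\sum_e\mathcal X_e^2\le\frac{cs}2\,.
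\]
On the event above, therefore, $\langle\widetilde{\mathcal X},r\rangle\ge\frac{bc}2\|\Theta_I\|-\frac{bc}4\|\Theta_I\|\ge2u$. By \eqref{eq-chernoff}, the test accepts with probability at least $c-o(1)$.
\end{proof}

\subsection{Bounding the low-degree advantage}

The following estimate serves all six models.

\begin{lemma}\label{lem-gaussian}
Let $\eta\in(0,1)$. Let $\xi_1,\ldots,\xi_n\in\mathbb R^m$ be i.i.d.\ with mean $\mu$, $\Eb[\xi_1\xi_1^\top]\preceq(1-\eta)\mathbb I$ and $\|\xi_1\|\le B$. Put $S=n^{-1/2}\sum_i\xi_i$. If either $(2m+4k)B^2\le\eta^2n$ or $B^2\le1-\eta$, then
\[
\Eb\exp_{\le k}\Big(\frac{\|S\|^2}2\Big)\le2\eta^{-m}\exp\Big(\frac{n\|\mu\|^2}{2\eta^2}\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $g$ be an independent standard Gaussian vector in $\mathbb R^m$, and let $\mathcal E=\{\|g\|^2\le2m+4k\}$. Fix $y\in\mathbb R^m$. The length of $g$ is independent of its direction, and $\Eb\|g\|^{2j+2}=(m+2j)\Eb\|g\|^{2j}$. Hence
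\[
\Eb\big[\langle g,y\rangle^{2j}\|g\|^2\big]=(m+2j)\,\Eb\langle g,y\rangle^{2j}\,.
\]
By Markov's inequality, for $j\le k$ the event $\mathcal E$ carries at least half of $\Eb\langle g,y\rangle^{2j}$. Thus
\begin{equation}\label{eq-ball}
\exp_{\le k}\Big(\frac{\|y\|^2}2\Big)=\sum_{j=0}^k\frac{\Eb\langle g,y\rangle^{2j}}{(2j)!}\le2\,\Eb\big[\mathbf 1_{\mathcal E}\cosh\langle g,y\rangle\big]=2\,\Eb\big[\mathbf 1_{\mathcal E}\,e^{\langle g,y\rangle}\big]\,,
\end{equation}
where the last step uses the symmetry $g\mapsto-g$.

Now fix $g$ in the ball and put $x=\langle g,\xi_1\rangle/\sqrt n$. We claim that
\begin{equation}\label{eq-laplace}
\Eb e^{x}\le\exp\Big(\frac{\langle g,\mu\rangle}{\sqrt n}+\frac{(1-\eta^2)\|g\|^2}{2n}\Big)\,.
\end{equation}
Under the first hypothesis $|x|\le\eta$, so $e^x\le1+x+(1+\eta)x^2/2$. The claim then follows from $\Eb x^2\le(1-\eta)\|g\|^2/n$. Under the second hypothesis it follows from Hoeffding's lemma, which states that $\Eb e^{x-\Eb x}\le e^{a^2/2}$ whenever $|x|\le a$; here $a=B\|g\|/\sqrt n$.

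Take $y=S$ in \eqref{eq-ball}, average over the $\xi_i$ using \eqref{eq-laplace}, and then drop the indicator. We obtain
\[
\Eb\exp_{\le k}\Big(\frac{\|S\|^2}2\Big)\le2\,\Eb\exp\Big(\sqrt n\langle g,\mu\rangle+\frac{(1-\eta^2)\|g\|^2}2\Big)=2\eta^{-m}\exp\Big(\frac{n\|\mu\|^2}{2\eta^2}\Big)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-adv}
Assume (A1) and (A3), and put $k=\lfloor\delta^4D/16\rfloor$. Then
\[
\Adv_{\le k}(\Pb^+;\Qb^+)^2\le\exp\big(O(m+n\|\mu\|^2)\big)\,.
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq-parseval} with the usual bases. In the Gaussian model these are the normalized Hermite polynomials, which have mean $z^\alpha/\sqrt{\alpha!}$ under $\mathcal N(z,\mathbb I)$. In the binary model they are the products of standardized coordinates, indexed by $\alpha\in\{0,1\}^N$. In both cases
\[
\Eb_{\Pb^+}[f_\alpha]=\frac{a^\alpha\,\Eb[h^\alpha]}{\sqrt{\alpha!}}\,,
\]
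where $a_e^2=(1-\varepsilon)^{-1}$ in the Gaussian model and $a_e^2=(1-\varepsilon-p_e)^{-1}$ in the binary model. Since $(1-\delta/2)^{-1}<1+\delta$, we have $a_e^2\le1+\delta$ for large $n$.

Every term of \eqref{eq-parseval} is a square. We may therefore enlarge the sum to all multi-indices with $|\alpha|\le k$, including those that involve the appended coordinates. The multinomial theorem then gives
\[
\Adv_{\le k}(\Pb^+;\Qb^+)^2\le\sum_{|\alpha|\le k}\frac{(1+\delta)^{|\alpha|}\,\Eb[h^\alpha(h')^\alpha]}{\alpha!}=\Eb\exp_{\le k}\big((1+\delta)\langle h,h'\rangle\big)\,.
\]
By (A1), it remains to apply Lemma~\ref{lem-gaussian} to the vectors $\sqrt{1+\delta}\,\xi_i$, with $\eta=\delta^2$. Their second moment matrix is at most $(1-\delta^2)\mathbb I$. If $D\le n/B^2$, then $m\ll D$ gives $(2m+4k)(1+\delta)B^2\le\delta^4DB^2\le\eta^2n$ for large $n$. If $B^2\le1-\delta$, then $(1+\delta)B^2\le1-\eta$. So the lemma applies in both cases.
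\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Suppose that weak recovery is possible in time $e^{o(D)}$. Let $k=\Theta(D)$ be as in Lemma~\ref{lem-adv}, and put $\chi=m+n\|\mu\|^2$. By (A3), we have $1\le\chi\ll\min\{K,k\}$, and the test of Lemma~\ref{lem-test} runs in time $e^{o(k)}$. Together with Lemma~\ref{lem-adv}, this contradicts Proposition~\ref{prop-contiguity}.
\end{proof}

Condition (A3) needs a signal that is not too weak. The next observation lets us arrange this in the applications.

\begin{lemma}\label{lem-monotone}
Weak recovery remains possible, with $O(N)$ additional time, if we increase $\lambda$ in a Gaussian model, $p_1$ in planted dense subgraph, or $d_\ell$ or $\lambda_\ell$ in a block model.
\end{lemma}

\begin{proof}
Let $t\in(0,1]$. In the Gaussian model, $t\bm Y+\sqrt{1-t^2}\,\bm Z$ has signal $t\Theta$. In a binary layer, setting each coordinate to $0$ with probability $1-t$ turns $(p,\Theta)$ into $(tp,t\Theta)$. Resampling each coordinate from $\Ber(p_e)$ with probability $1-t$ turns $(p,\Theta)$ into $(p,t\Theta)$. Thus the stronger model simulates the weaker one. The target changes only by a positive factor, which does not affect \eqref{eq-recovery}.
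\end{proof}

\section{Planted submatrix and planted dense subgraph}\label{sec:submatrix}

\begin{proof}[Proof of Theorem~\ref{thm-submatrix}]
In both models $h_{ij}=\lambda_0\theta_i\theta_j$ for $i<j$, where $\lambda_0=\lambda$ for the submatrix and $\lambda_0=(p_1-p_0)/\sqrt{p_0}=(1+o(1))\lambda$ for the subgraph. Put $D=\lambda_0^{-2}$, so that $D\gg\rho^2n\ge\log n$.

By Lemma~\ref{lem-monotone}, we may raise $\lambda_0$ to $\lambda_1=\max\{\lambda_0,1/(2\sqrt n)\}$, keeping the same $D$. We still have $\lambda_1=o(1)$ and $\gamma:=\lambda_1^2\rho^2n=o(1)$. For the subgraph, the new inner density is $p_1=p_0+\lambda_1\sqrt{p_0}=o(1)$. We apply Theorem~\ref{thm-general} with $\delta=\frac12$.

\emph{Condition (A1).} For the subgraph, append the coordinates $\lambda_1\theta_i^2/\sqrt2$, which the submatrix already has. Then $\langle h,h'\rangle=\frac12\lambda_1^2\langle\theta,\theta'\rangle^2$. So we may take $\xi_i=\lambda_1\sqrt n\,\theta_i\theta_i'$, for which
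\[
m=1,\qquad \Eb\xi_1^2=\gamma,\qquad B^2=\lambda_1^2n,\qquad n\mu^2=\gamma\rho^2n\,.
\]

\emph{Condition (A2).} With probability $1-o(1)$, the planted set has size $(1+o(1))\rho n$. The diagonal of $\theta\theta^\top$ is then negligible, and $\sum_{i<j}h_{ij}^2\ge\lambda_1^2\rho^2n^2/4$. For the submatrix, $\Theta=h$ and $v=1$. For the subgraph, $\Theta=\sqrt{p_0}\,h$ and we take $v=p_1$. Since $p_0\ge1/n$ and $\lambda_1\sqrt n\ge\frac12$,
\[
1\le\frac{p_1}{p_0}=1+\frac{\lambda_1}{\sqrt{p_0}}\le3\lambda_1\sqrt n\,.
\]
In both models, therefore,
\[
\frac{\|\Theta_I\|^2}{v}\ge\frac{\lambda_1^2\rho^2n^2}{12\lambda_1\sqrt n}\ge\frac{\rho^2n}{24}=:K\,.
\]

\emph{Condition (A3).} We have $m+n\mu^2=1+\gamma\rho^2n\ll\rho^2n$, which is $O(\min\{K,D\})$. Also $\log N\ll D$. Finally, either $\lambda_1=\lambda_0$ and $D=n/B^2$, or $B^2=\frac14$.
\end{proof}

\section{Stochastic block models}\label{sec:sbm}

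\begin{proof}[Proof of Theorem~\ref{thm-sbm}]
Let $\Delta=\operatorname{diag}(\Delta_1,\ldots,\Delta_L)$. Let $\Gamma\succeq0$ be the $L\times L$ matrix with $1$ on the diagonal and $\rho^4$ elsewhere, and put $G=\Delta^{1/2}\Gamma\Delta^{1/2}$. We first show that $\|G\|_{\mathrm{op}}\le1-\delta^2$. Put $w_\ell=1-(1-\rho^4)\Delta_\ell\ge\delta$. For $z\in\mathbb R^L$, Cauchy--Schwarz gives $\rho^4(\sum_\ell\sqrt{\Delta_\ell}\,z_\ell)^2\le F\sum_\ell w_\ell z_\ell^2$. Hence
\[
z^\top Gz=\|z\|^2-\sum_\ell w_\ell z_\ell^2+\rho^4\Big(\sum_\ell\sqrt{\Delta_\ell}\,z_\ell\Big)^2\le\|z\|^2-\delta\sum_\ell w_\ell z_\ell^2\le(1-\delta^2)\|z\|^2\,.
\]

Say the target is the first layer, and put $\delta_1=\delta^2/2$. If $\Delta_1<\delta_1$, use Lemma~\ref{lem-monotone} to move $(d_1,\lambda_1)$ along the segment towards $(\max\{d_1,1\},1)$ until $\Delta_1=\delta_1$. Since $\|G\|_{\mathrm{op}}=\|\Gamma^{1/2}\Delta\Gamma^{1/2}\|_{\mathrm{op}}$ and $\Gamma_{11}=1$, this increases the norm by at most $\delta_1$. We may thus assume that
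\[
\Delta_1\ge\delta_1,\qquad \|G\|_{\mathrm{op}}\le1-\delta_1\,.
\]
All edge probabilities are at most $\max_\ell(d_\ell+q\sqrt{d_\ell})/n=o(1)$. We apply Theorem~\ref{thm-general} with $\delta_1$ in place of $\delta$.

\emph{Condition (A1).} For $a\in[q]$, let $\psi(a)=\sqrt q\,e_a-q^{-1/2}\mathbf 1\in\mathbb R^q$, so that $\langle\psi(a),\psi(a')\rangle=q\mathbf 1_{a=a'}-1$. For a uniform label, $\psi$ has mean zero and covariance $\Pi=\mathbb I-\mathbf 1\mathbf 1^\top/q$, a projection. Write $\psi_{\ell,i}=\psi(\sigma_\ell(i))$. Then $h_{\ell,ij}=\sqrt{\Delta_\ell/n}\,\langle\psi_{\ell,i},\psi_{\ell,j}\rangle$. Appending the entries with $i=j$, divided by $\sqrt2$, we obtain
\[
\langle h,h'\rangle=\frac1{2n}\sum_\ell\Delta_\ell\sum_{i,j=1}^n\langle\psi_{\ell,i},\psi_{\ell,j}\rangle\langle\psi'_{\ell,i},\psi'_{\ell,j}\rangle=\frac1{2n}\Big\|\sum_i\xi_i\Big\|^2,\qquad
\xi_i=\big(\sqrt{\Delta_\ell}\,\psi_{\ell,i}\otimes\psi'_{\ell,i}\big)_{\ell\le L}\,.
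\]
These vectors are i.i.d.\ and centered, with $\|\xi_i\|^2\le Lq^2=m$. Given $\sigma$, the layers are independent and $\psi_{\ell,i}$ has mean $\rho\,\psi(\sigma(i))$. So $\Eb[\psi_{\ell,i}\psi_{\ell',i}^\top]$ equals $\Pi$ if $\ell=\ell'$, and $\rho^2\Pi$ otherwise. Consequently
\[
\Eb[\xi_1\xi_1^\top]=G\otimes\Pi\otimes\Pi\preceq(1-\delta_1)\mathbb I\,.
\]

\emph{Condition (A2).} At least $n^2/q$ ordered pairs $(i,j)$ have equal labels in the first layer. Hence
\[
\sum_{i,j}\big(q\mathbf 1_{\sigma_1(i)=\sigma_1(j)}-1\big)^2=n^2+q(q-2)\,\#\{(i,j):\sigma_1(i)=\sigma_1(j)\}\ge(q-1)n^2\,.
\]
The diagonal contributes $n(q-1)^2$, a fraction at most $q/n=o(1)$ of the sum. Thus $\|\Theta_I\|^2\ge(q-1)\lambda_1^2d_1^2/4$ for large $n$. With $v=qd_1/n$, we may take $K=\delta_1n/8$.

Now \eqref{eq-centered} holds, so (A3) holds with $D=n/(Lq^2)$.
\end{proof}

\section{Angular and orthogonal group synchronization}

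\begin{proof}[Proof of Theorem~\ref{thm-angular}]
By Lemma~\ref{lem-monotone}, we may assume that $\lambda=1-\delta$. Write $\overline{\bm x}_j\bm x_j'=e^{\mathrm i\varphi_j}$, so that the $\varphi_j$ are i.i.d.\ uniform angles. Then
\[
\langle h,h'\rangle=\frac{\lambda^2}n\sum_{\ell=1}^L\Big|\sum_je^{\mathrm i\ell\varphi_j}\Big|^2=\frac1{2n}\Big\|\sum_j\xi_j\Big\|^2,\qquad \xi_j=\sqrt2\,\lambda\,(\cos\ell\varphi_j,\sin\ell\varphi_j)_{\ell\le L}\,.
\]
By orthogonality of the trigonometric system, $\mu=0$ and $\Eb[\xi_1\xi_1^\top]=\lambda^2\mathbb I$. Also $\|\xi_1\|^2\le2L=m$, so (A1) holds. The signal coordinates are at most $\sqrt{2/n}$ in absolute value, and $\|\Theta_I\|^2=\lambda^2n$. So (A2) holds with $K=\lambda^2n$. Now \eqref{eq-centered} holds, and Theorem~\ref{thm-general} applies with $D=n/(2L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-orthogonal}]
By Lemma~\ref{lem-monotone}, we may assume that $\lambda^2=(1-\delta)d$. We have
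\[
\langle h,h'\rangle=\frac{\lambda^2}{2n}\big\|\bm U(\bm U')^\top\big\|_{\Fop}^2=\frac1{2n}\Big\|\sum_i\xi_i\Big\|_{\Fop}^2,\qquad \xi_i=\lambda\,\bm O_i(\bm O_i')^\top\,.
\]
The matrices $\bm O_i(\bm O_i')^\top$ are i.i.d.\ and Haar distributed. By invariance under permutations and sign changes of rows and columns, their entries are centered and uncorrelated, with variance $1/d$. Viewed as vectors of dimension $m=d^2$, the $\xi_i$ therefore satisfy $\mu=0$, $\Eb[\xi_1\xi_1^\top]=(1-\delta)\mathbb I$ and $\|\xi_1\|^2=\lambda^2d\le m$. So (A1) holds. The signal coordinates are at most $\sqrt{d/n}$ in absolute value, and $\|\Theta_I\|^2=\lambda^2nd/2$. So (A2) holds with $K=(1-\delta)n/2$. Now \eqref{eq-centered} holds, and Theorem~\ref{thm-general} applies with $D=n/d^2$.
\end{proof}

\end{document}
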